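\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cp}{\mathbb{CP}^3}
\newcommand{\spp}{\mathrm{Sp}(2)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\zb}{{\bar z}}
\newcommand{\Db}{\bar D}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sbb}{\mathsf{b}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\title{Isometric $J$-holomorphic curves in nearly Kähler $\mathbb{CP}^3$}
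\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove a Bonnet-type theorem for arbitrary $J$-holomorphic curves in nearly Kähler $\cp$ in which only the first fundamental form is prescribed. A metric is induced by at most $N$ associated families, for a universal constant $N$. On a compact surface it is induced by at most $\frac{2N}{\pi}\area$ pairwise non-congruent curves. Similarly, a compact oriented surface has at most $\frac5\pi\area$ non-congruent isometric minimal immersions into $S^4$. As an application, we classify locally the $J$-holomorphic curves of constant curvature.
\end{abstract}

\section{Introduction}
A basic question about a class of surfaces is how much of a surface can be recovered from its induced metric. For holomorphic curves in Kähler $\mathbb{CP}^n$, Calabi showed that the metric determines the curve up to congruence \cite{calabi}. For the nearly Kähler structure on $\cp$ this fails. Apart from the twistor fibres, its $J$-holomorphic curves are the twistor lifts of minimal surfaces in $S^4$ \cite{es}, and locally these move in associated families.

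Building on work of Xu \cite{xu}, Aslan described transverse $J$-holomorphic curves by two angle functions $\alpha_-,\alpha_+$ which solve a Toda system. His Bonnet-type theorem \cite[Theorem 5.2]{aslan} recovers a simply-connected transverse curve from $\alpha_-$ and $\alpha_+$, up to isometries and a parameter in $\C^*$. These functions encode both fundamental forms. The aim of this article is to show that the first fundamental form is enough, up to finitely many choices, and to remove the assumptions of transversality and simple connectivity.

The closest earlier results concern minimal surfaces in spheres. Eschenburg and Tribuzy showed that the metric and the normal curvature determine a minimal surface in $S^4$ up to its associated family \cite{et}. Ramanathan proved that a compact surface has only finitely many isometric minimal immersions into $S^3$ \cite{ram}. Vlachos obtained finiteness in $S^4$ provided that the normal curvature is prescribed and the normal bundle is non-trivial \cite[Theorem 2]{vlachos}. There are analogues for isotropic surfaces \cite{dv} and for $J$-holomorphic curves in $S^6$ \cite{tsouri}. The minimal surfaces in $S^4$ with a given metric are also known for special metrics, such as those of constant curvature \cite{kenmotsu} and those satisfying the Ricci condition \cite{sakaki}.

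\subsection*{Summary of Results}
The main result is Theorem \ref{main}. There is a universal constant $N$ such that the $J$-holomorphic curves $X\to\cp$ inducing a given metric on a connected Riemann surface have at most $N$ different pairs of angle functions. If $X$ is compact, the number of these curves up to congruence is at most
\[\frac{2N}{\pi}\area(X).\]
The genus is arbitrary, and branch points and non-transverse points are allowed. Theorem \ref{mainS4} is the counterpart for minimal surfaces in $S^4$, with the bound $\frac5\pi\area(X)$. It removes both hypotheses from Vlachos' theorem and makes it quantitative.

Known material is collected in \textbf{section \ref{background}}. In \textbf{section \ref{closing}} we bound the number of members of an associated family which are defined on a compact surface.

The core of the article is \textbf{section \ref{algebraic}}. Prescribing the nearly Kähler metric makes the Toda system overdetermined, and we show that its solutions are then algebraic functions of the derivatives of the metric. The metric induced from $S^4$ is different, and it is treated by a direct elimination in \textbf{section \ref{sphere}}.

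The Bonnet-type theorems are deduced in \textbf{section \ref{bonnet}}, where we also show that no bound independent of the area exists. Finally, we prove that locally there are exactly five $J$-holomorphic curves of constant curvature. Our proof does not give the value of $N$, and we do not know whether one can take $N=1$.

\section{Background}\label{background}
Throughout, $X$ is a connected Riemann surface with local coordinate $z$, and $L=\partial_z\partial_\zb$. All $J$-holomorphic curves are non-constant, and a minimal surface is a conformal branched minimal immersion. Such maps are real analytic by elliptic regularity. Congruence refers to $\spp$ for $\cp$ and to $\mathrm O(5)$ for the unit sphere $S^4$.

\subsection{Minimal surfaces in $S^4$}
Let $f\colon X\to S^4\subset\R^5$ be a minimal surface with metric $2h|\dd z|^2$. Extend the inner product complex bilinearly. Away from the branch points choose a complex normal field $\nu$ with $\langle\nu,\nu\rangle=0$ and $\langle\nu,\bar\nu\rangle=1$. The orientations distinguish $\nu$ from $\bar\nu$, so $\nu$ is unique up to a phase. Then
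\begin{equation}\label{frame}
\begin{aligned}
f_{zz}&=(\log h)_zf_z+c_-\nu+c_+\bar\nu, & f_{z\zb}&=-hf,\\
\nu_z&=\vartheta\nu-h^{-1}c_+f_\zb, & \bar\nu_z&=-\vartheta\bar\nu-h^{-1}c_-f_\zb .
\end{aligned}
\end{equation}
The Codazzi equations are $(c_\mp)_\zb=\pm\bar\vartheta c_\mp$, and $Q=\langle f_{zz},f_{zz}\rangle\dd z^4=2c_-c_+\dd z^4$ is holomorphic. Put $a=|c_-|^2/h$ and $b=|c_+|^2/h$. Together with the Gauss and Ricci equations this gives the Toda system
\begin{equation}\label{toda}
L\log h=a+b-h,\qquad L\log a=h-2a,\qquad L\log b=h-2b,
\end{equation}
where the equation for a function that vanishes identically is omitted \cite{et}. The Gauss curvature of $f$ is $1-(a+b)/h$, and its normal curvature is $(a-b)/h$ up to a sign convention. A reflection of $S^4$ interchanges $a$ and $b$.

\subsection{Twistor lifts}
A $J$-holomorphic curve $\varphi\colon X\to\cp$ either maps into a fibre of $\cp\to S^4$ or is the twistor lift of a minimal surface $f$. Every minimal surface has such a lift, and the correspondence is equivariant for $\spp\to\mathrm{SO}(5)$ \cite{es}.

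We normalise the nearly Kähler metric $g_{NK}$ as in \cite{aslan}. The horizontal and vertical parts of $\varphi^*g_{NK}$ are then $h|\dd z|^2$ and $a|\dd z|^2$. In the adapted frames of \cite[Section 4]{aslan}, the functions $h,a,b$ are the coefficients of $|\omega_1|^2,|\omega_3|^2,|\tau|^2$. Thus
\begin{equation}\label{metric}
\varphi^*g_{NK}=g|\dd z|^2,\qquad g=h+a,\qquad \alpha_-^2=a/h,\qquad \alpha_+^2=b/h.
\end{equation}
The curve is transverse if $h,a,b$ have no zeros. For a curve in a fibre we put $a=g$, $h=b=0$ and $Q=0$. We call $(h,a,b)|\dd z|^2$ the \emph{Toda data} of $\varphi$, or of $f$. The next lemma is known \cite{et,vlachos}.

\begin{lma}\label{associated}
Let $f,\tilde f$ be minimal surfaces with the same Toda data. Then $\tilde Q=\lambda Q$ for a constant $\lambda=\mu^2\in S^1$. Near a generic point, $\tilde f$ has a frame which satisfies \eqref{frame} with $c_\pm$ replaced by $\mu c_\pm$. If $\tilde Q=Q$ then $f$ and $\tilde f$ differ by an element of $\mathrm{SO}(5)$. Two $J$-holomorphic curves are congruent if and only if they have the same Toda data and the same $Q$.
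\end{lma}
\begin{proof}
The holomorphic differentials $Q$ and $\tilde Q$ have the same modulus, which gives $\lambda$. Take $\mu=1$ if $\tilde Q=Q$. Choose the phase of $\tilde\nu$ so that $\tilde c_\pm=\mu c_\pm$. The Codazzi equations give $\tilde\vartheta=\vartheta$, unless $c_-=c_+=0$. In that case both normal bundles are flat and we may take $\tilde\vartheta=\vartheta=0$.

If $\mu=1$ the two frames solve the same linear system, so they differ by a constant rotation. By analyticity this holds on all of $X$. Finally, two holomorphic maps to a twistor fibre with the same metric differ by a rotation of the fibre, which is induced by $\spp$.
\end{proof}

If $X$ is simply-connected, every $\lambda\in S^1$ occurs. This is the associated family of the harmonic map $f$.

\section{Closing the associated family}\label{closing}
As in \cite{ram,vlachos,dv}, we use that the coordinate functions of all members of an associated family lie in one eigenspace of the Laplacian. In \cite{vlachos,dv}, finiteness rests on their linear independence, which is proved under additional hypotheses. We bound the number of linear relations instead.

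\begin{lma}\label{span}
Let $f_1,\dots,f_n\colon X\to S^4$ be minimal surfaces with the same Toda data and pairwise different quartic differentials. Suppose that these differentials are non-zero. Then the $5n$ coordinate functions span a space of dimension at least $4n$.
\end{lma}
\begin{proof}
Write the differentials as $\lambda_jQ$ with $\lambda_j=\mu_j^2$. Take the frames of Lemma \ref{associated} near a point $z=0$ at which $hc_-c_+\ne0$. For $v=(v_1,\dots,v_n)\in(\C^5)^n$ and $m\geq0$ define $Y^m=(Y^m_0,\dots,Y^m_4)$ by
\[
Y^m=\sum_j\lambda_j^m\Bigl(\langle f_j,v_j\rangle,\ \langle (f_j)_z,v_j\rangle,\ \mu_j\langle\nu_j,v_j\rangle,\ \mu_j\langle\bar\nu_j,v_j\rangle,\ \lambda_j\langle (f_j)_\zb,v_j\rangle\Bigr).
\]
Expand all functions in $z,\zb$ and set $\zb=0$. By \eqref{frame}, the resulting power series in $z$ satisfy
\begin{gather*}
(Y_0^m)_z=Y_1^m,\qquad (Y_1^m)_z=(\log h)_zY_1^m+c_-Y_2^m+c_+Y_3^m,\qquad (Y_4^m)_z=-hY_0^{m+1},\\
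(Y_2^m)_z=\vartheta Y_2^m-h^{-1}c_+Y_4^m,\qquad (Y_3^m)_z=-\vartheta Y_3^m-h^{-1}c_-Y_4^m .
\end{gather*}
Suppose $Y_0^m=0$. Then $Y_1^m=0$ and $c_-Y_2^m+c_+Y_3^m=0$. Differentiating the last equation expresses $2h^{-1}c_-c_+Y_4^m$ as a multiple of $Y_2^m$. So $Y_2^m$ solves a regular homogeneous linear equation of first order. If in addition $Y_2^m(0)=0$, it follows that $Y^m=0$ and hence $Y_0^{m+1}=0$.

Now let $v$ be a linear relation, so that $Y_0^0=0$, and impose the $n$ linear conditions $Y_2^m(0)=0$ for $0\le m<n$. By induction $Y^0=\dots=Y^{n-1}=0$. The Vandermonde matrix $(\lambda_j^m)$ is invertible, so each $v_j$ is orthogonal to a frame, and $v=0$. Therefore the space of relations has dimension at most $n$.
\end{proof}

Multiplicity bounds in terms of the area go back to Cheng, Li and Yau \cite{cly}. We give a direct proof which allows branch points. Its last step is an argument of P.~Li \cite{li}.

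\begin{lma}\label{multiplicity}
Let $X$ be compact and let $f\colon X\to S^4$ be a minimal surface of area $A$. Then $A\ge4\pi$, and the space of smooth real solutions of $Lu=-hu$ has dimension at most $4A/\pi$.
\end{lma}
\begin{proof}
Let $\Delta=2h^{-1}L$ be the Laplacian of the induced metric. For smooth $u$ the form $\Delta u\,\dd A$ is smooth on $X$, so we may integrate by parts. Fix an unbranched point $x_0$ and put $\theta=\frac12(1+\langle f,f(x_0)\rangle)\in[0,1]$. Then $\Delta\theta=1-2\theta$ and $|\nabla\theta|^2\le\theta(1-\theta)$. Hence
\[\Delta\theta^m\le m^2\theta^{m-1}-m(m+1)\theta^m .\]
Put $I_m=(m+1)\int u^2\theta^m\,\dd A$. Near $x_0$ we have $1-\theta\sim\frac14\operatorname{dist}(x_0,\cdot)^2$, so $\liminf I_m\ge4\pi u(x_0)^2$. For $u=1$ the displayed inequality gives $I_m\le I_{m-1}$, and so $A\ge4\pi$.

If $\Delta u=-2u$ then $\Delta u^2\ge-4u^2$, and the displayed inequality gives
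\[\Bigl(1-\frac4{m(m+1)}\Bigr)I_m\le I_{m-1}.\]
Since $\sum_{m\ge8}\frac4{m(m+1)}=\frac12$, we obtain $4\pi u(x_0)^2\le2I_7\le16\int u^2\,\dd A$. For orthonormal solutions $u_1,\dots,u_d$, apply this to $u=\sum u_i(x_0)u_i$. It gives $\sum u_i(x_0)^2\le4/\pi$, and we integrate over $x_0$.
\end{proof}

\begin{prop}\label{count}
Let $X$ be compact. Up to $\mathrm{SO}(5)$, at most $A/\pi$ minimal surfaces $X\to S^4$ of area $A$ share the same Toda data.
\end{prop}
\begin{proof}
If $Q=0$ there is only one, by Lemma \ref{associated}, and $A\ge4\pi$. Otherwise $n$ different classes have different quartic differentials, and Lemmas \ref{span} and \ref{multiplicity} give $4n\le4A/\pi$.
\end{proof}

\section{The Toda equations with prescribed metric}\label{algebraic}
In this section a differential field is a field of characteristic zero with two commuting derivations $D,\Db$. They are also written as subscripts $z,\zb$, but no conjugation is assumed. We put $L\log u=\Db(Du/u)$ and write $\KK\langle u\rangle$ for the differential field generated by $u$ over $\KK$. A \emph{solution} is a triple $(h,a,b)$ which satisfies \eqref{toda} and for which $h$, $a$ and $g=h+a$ are non-zero. We allow $b=0$.

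\begin{thm}\label{algthm}
Let $(h,a,b)$ be a solution in a differential field $\EE$, and let $\KK$ be a differential subfield containing $g$. Then $a$ is algebraic over $\KK$.
\end{thm}

Derivations extend uniquely to algebraic extensions, so we may take $\KK$ and $\EE$ algebraically closed. We first exclude extensions of transcendence degree one, and then reduce the general case to this one.

\subsection{Reduction to one function}
Put
\[y=a/g,\qquad p=y_z/y,\qquad q=y_\zb/y,\qquad k=g^{-1}L\log g\in\KK .\]
The equation for $a$ becomes
\begin{equation}\label{S}
\Db p=Dq=S,\qquad S=g(1-k-3y).
\end{equation}
Let $R=ah^2b/g^3=y(1-y)^2b$. Inserting $h=g(1-y)$ and $y_{z\zb}=y(S+pq)$ into the equation for $h$ gives
\begin{equation}\label{R}
R=\Phi-y^2pq,\qquad \Phi=g\bigl((k+1)y-(k+5)y^2+9y^3-5y^4\bigr).
\end{equation}
If $R\ne0$ then $L\log R=-3gk$, and we put $U=R_z/R$, $V=R_\zb/R$. If $R=0$ we put $U=-3g_z/g$, $V=-3g_\zb/g$. In both cases
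\begin{equation}\label{UV}
DR=UR,\qquad \Db R=VR,\qquad \Db U=DV=-3gk .
\end{equation}
For an expression in $y$ and $q$, let $\partial,\bar\partial$ denote the result of applying $D,\Db$ to its coefficients only. By \eqref{S} and \eqref{R}, the equation $\Db R=VR$ reads
\begin{equation}\label{key}
p\,\Gamma=T,\qquad \Gamma=\Db q+2q^2-Vq,\qquad T=T_0+T_1q,
\end{equation}
where
\[
T_0=\frac{\bar\partial\Phi-V\Phi}{y^2},\qquad T_1=\frac{\Phi_y}{y}-S=g\Bigl(\frac{k+1}{y}-(k+11)+30y-20y^2\Bigr).
\]

\subsection{One-parameter families}
The proof of the next lemma is an analysis of poles in the manner of Kowalevski and Painlevé.

\begin{lma}\label{curve}
If $\KK\langle y\rangle$ has transcendence degree at most one over $\KK$, then $y\in\KK$.
\end{lma}
\begin{proof}
Suppose $y\notin\KK$. Then $\KK\langle y\rangle=\KK(y,p,q)$ is a function field in one variable. Let $\KK((\varpi))$ be its completion at a pole of $y$. The derivation $D$ extends as $\partial+(D\varpi)\,\dd/\dd\varpi$, and similarly for $\Db$. Put $m=1-\ord D\varpi$ and $\bar m=1-\ord\Db\varpi$. If $m\le0$ then $D$ does not lower orders. If $m\ge1$ then $D$ lowers every non-zero order by exactly $m$.

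\smallskip\noindent\emph{Step 1: a normal form.}
If $m,\bar m\le0$ then $S=L\log y$ has no pole, which is false. If $m,\bar m\ge1$ then \eqref{S} gives $\ord y=-m-\bar m=\ord(pq)$. By \eqref{R}, $R$ then has a pole, and so does $L\log R=-3gk\in\KK$. This is false as well. By symmetry we may assume $m\ge1$ and $\bar m\le0$.

Solving term by term shows that $D$ maps $\mathfrak m=\varpi\KK[[\varpi]]$ bijectively onto $\varpi^{1-m}\KK[[\varpi]]$. Hence $\FF=\ker D$ is a subfield of $\KK[[\varpi]]$ which maps isomorphically onto the residue field. It is preserved by $\Db$. There is also a unique $\zeta\in\mathfrak m$ with $D\zeta=1$. It has order $m$, and $\Db\zeta\in\mathfrak m\cap\FF=0$.

So the completion is $\FF((\zeta^{1/m}))$, where $D=\dd/\dd\zeta$ and $\Db$ acts on the coefficients. No $D$-derivative of an element of $\KK$ has a pole, so $\KK\subset\FF[[\zeta]]$. By \eqref{UV} also $V\in\FF[[\zeta]]$. The symbols $O$, $o$ and $\sim$ will refer to leading exponents.

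Let $-\mu<0$ be the leading exponent of $y$. Then $q=O(1)$, and \eqref{S} implies $\mu<1$ and
\[
p\sim-\frac\mu\zeta,\qquad q=q_0+I,\qquad q_0\in\FF,\qquad I\sim-\frac{3gy\zeta}{1-\mu}.
\]

\smallskip\noindent\emph{Step 2: if $\mu<\frac12$ then $q_0=0$.}
Let $c$ and $\Gamma_0$ be the constant terms of $g_\zb/g+4q-V$ and of $\Gamma$. Since $\Db I=(g_\zb/g+q_0)I+o(I)$, we have $\Gamma=\Gamma_0+(c+q_0)I+o(I)$. For $\mu<\frac12$ we also have $y^2I=o(y)$. So \eqref{key} becomes
\[
p\,\Gamma_0+\frac{3\mu}{1-\mu}(c+q_0)gy=-5cgy^2+(9c-6q_0)gy+o(y).
\]
As $y^2=o(p)$, we obtain in turn $\Gamma_0=0$, $c=0$ and $q_0=0$.

If $q_0=0$ or $\mu>\frac12$ then $pq=o(y^2)$, so $R\sim-5gy^4$. If $\mu=\frac12$ then $R=O(y^4)$. With $\sigma=1-\mu\in(0,1)$, two cases remain:
\[
\text{(A)}\quad b\sim-5a,\qquad\qquad \text{(B)}\quad \sigma=\tfrac12\ \text{ and }\ b=O(a).
\]

\smallskip\noindent\emph{Step 3: a recursion.}
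Put $t=\zeta^\sigma$. Replace $D$ by $\dd/\dd t$ and multiply $h,a,b$ by $\dd\zeta/\dd t$. Then divide $h,a,b$ and $\Db$ by the leading coefficient of $a$. Both operations preserve \eqref{toda}. We write a prime for the new $\Db$, and $u_e$ for the coefficient of $t^e$ in a series $u$. All exponents are rational with bounded denominator. The original $g$ lies in $\FF[[\zeta]]$, so now
\begin{equation}\label{gap}
a_e+h_e=0\quad\text{unless}\quad\sigma(e+1)\in\Z .
\end{equation}
Write
\[
a=\exp\sum_{e>0}\phi_et^e,\qquad h=-\exp\sum_{e>0}\chi_et^e,\qquad b=\beta t^\epsilon\exp\sum_{e>0}\psi_et^e,
\]
with $\beta\ne0$ and $\epsilon\ge0$. If $b=0$ we put $\epsilon=\infty$ and omit $\psi$. The Toda system becomes
\begin{equation}\label{rec}
e\phi_e'=(h-2a)_{e-1},\qquad e\chi_e'=(a+b-h)_{e-1},\qquad e\psi_e'=(h-2b)_{e-1}.
\end{equation}

Enlarge $\FF$ so that every element has a primitive, and choose $w$ with $w'=1$. The elements $w^i(\log w)^j$, with $i\in\Z$ and $j\ge0$, are linearly independent over the constants. Call a series $u=\sum_{e\ge0}u_et^e$ \emph{tame} if, for every $e$,
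\[u_e=\mathsf u_ew^e+\bigl(\text{a linear combination of terms }w^i(\log w)^j\text{ with }i<e\bigr),\]
where all coefficients are constant and $\mathsf u_e=0$ for $e\notin\Z$. Tame series form a ring, and $u\mapsto\sum\mathsf u_nx^n$ is a ring homomorphism.

If $\beta t^\epsilon$ is tame, then induction on $e$ in \eqref{rec} shows that $a,h,b$ are tame. The constants of integration do not affect the top coefficients. These satisfy $\sa_0=1$, $\sh_0=-1$ and
\begin{equation}\label{top}
\begin{gathered}
n\sa_n=\sum_{j=1}^n\frac{(\sh-2\sa)_{j-1}}{j}\sa_{n-j},\qquad
n\sh_n=\sum_{j=1}^n\frac{(\sa+\sbb-\sh)_{j-1}}{j}\sh_{n-j},\\
(n-\epsilon)\sbb_n=\sum_{j=1}^n\frac{(\sh-2\sbb)_{j-1}}{j}\sbb_{n-j}.
\end{gathered}
\end{equation}
We need the three solutions of \eqref{top} in the following table.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|ccccc}
 & & n=0&1&2&3&4\\ \hline
 &\sa_n&1&-3&27/4&-71/6&\\
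\epsilon=0,\ \sbb_0=-5&\sh_n&-1&3&33/4&11/6&\\
 &\sbb_n&-5&-45&-1275/4&&\\ \hline
 &\sa_n&1&-3&61/12&-143/18&1285/108\\
\epsilon=0,\ \sbb_0=5/3&\sh_n&-1&-11/3&-61/12&-301/54&-8945/1296\\
 &\sbb_n&5/3&-65/9&725/36&-2725/54&\\ \hline
 &\sa_n&1&-3&11/2&-28/3&2095/144\\
\epsilon=1,\ \sbb_1=15&\sh_n&-1&-2&-11/2&-71/9&-185/32\\
 &\sbb_n&0&15&-15&-225/2&
\end{array}
\]
In case (A) we have $\beta t^\epsilon=-5$, so the first solution applies. It has $\sa_2+\sh_2=15$ and $\sa_3+\sh_3=-10$. By \eqref{gap} both $3\sigma$ and $4\sigma$ are integers, which contradicts $0<\sigma<1$.

\smallskip\noindent\emph{Step 4: case (B).}
Now $a_e+h_e=0$ unless $e$ is an odd integer. The last two solutions in the table have $\sa_4+\sh_4\ne0$. It therefore suffices to show that $\beta t^\epsilon$ is tame and leads to one of them. Let $B$ be a primitive of $\beta$.

Suppose first that $\epsilon>0$. By \eqref{rec}, $a_e$ and $h_e$ are polynomials in $w$ of degree at most $e$ when $e<1+\epsilon$. For $e=1+\epsilon$ the same holds for $a_e$ and $h_e+B/e$. If $\epsilon>1$, the coefficient of $w^2$ in $a_2+h_2$ is $15/4$, a contradiction. So $\epsilon\le1$, and $a_{1+\epsilon}+h_{1+\epsilon}=0$ shows that $\beta$ is a polynomial of degree at most $\epsilon$. Thus $\beta t^\epsilon$ is tame and $\sbb_0=0$. Now \eqref{top} gives $\sa_2+\sh_2=(15-\sbb_1)/4$. Hence $\sbb_1=15$, which requires $\epsilon=1$. This is the third solution.

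Suppose now that $\epsilon=0$. By \eqref{rec}, the elements $\phi_e,\chi_e,\psi_e$ are constant for $e<1$, and they lie in the span of $1,w,B$ over the constants for $e<2$. Modulo constants,
\[a_1\equiv\phi_1\equiv-3w,\qquad -h_1\equiv\chi_1\equiv2w+B,\qquad b_1/\beta\equiv\psi_1\equiv-w-2B .\]
Modulo the span of $1,w,B$ we have $a_2\equiv\phi_2+\frac12\phi_1^2$ and $-h_2\equiv\chi_2+\frac12\chi_1^2$. So, modulo the span of $1$ and $\beta$,
\[
0=(a_2+h_2)'\equiv\tfrac12(2h_1-3a_1-b_1)+\phi_1\phi_1'-\chi_1\chi_1'\equiv\tfrac32(5w-2B-w\beta).
\]
After adding suitable constants to $w$ and $B$, this says $wB'+2B=5w$. Hence $\beta=\frac53+Cw^{-3}$ for a constant $C$. This is tame and gives the second solution.
\end{proof}

\subsection{Fixing half of the quartic differential}
For an actual curve, $g^3R$ is a constant multiple of $Q\bar Q$. Prescribing $V$ thus amounts to prescribing $\bar Q$ up to scale while $Q$ remains free.

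\begin{lma}\label{half}
If $U\in\KK$ or $V\in\KK$, then $y\in\KK$.
\end{lma}
\begin{proof}
By symmetry let $V\in\KK$, and suppose $y\notin\KK$. Then $q\notin\KK$ by \eqref{S}. If $q$ were algebraic over $\KK(y)$, we would have $S=\partial q+ypq_y$ with $q_y\ne0$. So $p$ would be algebraic over $\KK(y)$ too, against Lemma \ref{curve}. Hence $y$ and $q$ are algebraically independent. In particular $T$, $p$ and $\Gamma$ are non-zero. On the algebraic closure of $\KK(y,q)$ we have
\[
D=\partial+yp\,\partial_y+S\,\partial_q,\qquad \Db=W+\frac Tp\,\partial_q,\qquad W=\bar\partial+yq\,\partial_y+(Vq-2q^2)\partial_q .
\]
From \eqref{S} and \eqref{UV} we get
\[D\Gamma=M,\qquad M=\bar\partial S-VS+g(4-k-15y)q .\]
Applying $D$ to \eqref{key} therefore gives
\[
\frac{Dp}p=\xi+\eta p,\qquad \xi=\frac{\partial T+T_1S}{T},\qquad \eta=\frac{yT_y-M}{T}.
\]
The identity $\Db(Dp/p)=D(S/p)$ now becomes $A_2p^2+A_1p+A_0=0$, where
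\begin{equation}\label{quadratic}
A_2=W\eta,\qquad A_1=W\xi+T\eta_q+2\eta S+3gy,\qquad A_0=T\xi_q+S\xi-\partial S .
\end{equation}

We expand in descending powers of $q$. The coefficients are algebraic functions of $y$, and $\sim$ describes their behaviour at $y=\infty$. We have $\eta=\eta_0+O(q^{-1})$ with $\eta_0=2+\frac3{4y}+O(y^{-2})$. So
\[A_2=e_2q+O(1),\qquad e_2\sim-\frac3{4y}.\]
In particular $A_2\neq0$. Thus $p$ is algebraic over $\KK(y,q)$ and has a Puiseux expansion with leading term $c(y)q^n$. The equation $\Db p=S$ reads
\[(yc_y-2nc)q^{n+1}+o(q^{n+1})+nT_1+o(1)=S .\]
If $n=0$ this gives $c_y=0$. If $n=-1$ it gives $(y^2c)_y=y(T_1+S)=\Phi_y$. Therefore
\begin{equation}\label{lead}
n=0\ \Rightarrow\ c\in\KK,\qquad\qquad n=-1\ \Rightarrow\ c\sim-5gy^2 .
\end{equation}

Suppose $k_z\ne0$. Then $\xi=\xi_0+O(q^{-1})$ with
\[\xi_0=\frac{\partial T_1}{T_1}=\frac{g_z}g+\frac{k_z}{20y^2}+O(y^{-3}).\]
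Using $\partial S=Sg_z/g-gk_z$ in \eqref{quadratic}, we find
\[
A_1=e_1q+O(1),\quad e_1\sim-\frac{k_z}{10y^2},\qquad\quad A_0=e_0+O(q^{-1}),\quad e_0\sim gk_z .
\]
So either $n=0$ and $c=-e_1/e_2\sim-2k_z/(15y)$, or $n=-1$ and $c=-e_0/e_1\sim10gy^2$. Both contradict \eqref{lead}.

Suppose $k_z=0$. Since $D(g_\zb/g-V)=4gk$, we have $\partial T=Tg_z/g+4gk\Phi/y^2$. Hence
\[\xi=\frac{g_z}g+\frac{\xi_1T_1}{T},\qquad \xi_1=S+\frac{4gk\Phi}{y^2T_1}\sim-3gy .\]
This time $A_1=e_1+O(q^{-1})$ and $A_0=e_0q^{-1}+O(q^{-2})$, with
\[
e_1=gk+y(\xi_1)_y+2\xi_1+2\eta_0S+3gy\sim-18gy,\qquad e_0=(S-T_1)\xi_1\sim-60g^2y^3 .
\]
So $n=-1$ and $e_2c^2+e_1c+e_0=0$. But \eqref{lead} gives
\[e_2c^2+e_1c+e_0\sim\bigl(-\tfrac{75}4+90-60\bigr)g^2y^3\neq0.\qedhere\]
\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Theorem \ref{algthm}]
The field $\KK\langle U\rangle$ is generated over $\KK$ by $U+3g_z/g$ and its $D$-derivatives, all of which are annihilated by $\Db$. Apply Lemma \ref{half} to the algebraic closure of this field. It shows that $y$ is algebraic over $\KK(u_1,\dots,u_r)$ for some $u_i\in\KK\langle y\rangle$ with $\Db u_i=0$. In the same way $y$, and hence all of $\KK\langle y\rangle$, is algebraic over $\KK\langle V\rangle$. So the $u_i$ are algebraic over $\KK(v_1,\dots,v_l)$ for some $v_j$ with $Dv_j=0$.

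Consider the Taylor homomorphism
\[
\iota\colon\EE\to\EE[[t_1,t_2]],\qquad \iota u=\sum_{i,j}\frac{D^i\Db^ju}{i!\,j!}\,t_1^it_2^j,
\]
and let $\iota_0$ be $\iota$ followed by setting $t_2=0$. Equip the fraction field of $\EE[[t_1,t_2]]$ with the derivations $\partial/\partial t_1$ and $\partial/\partial t_2$. Then $(\iota h,\iota a,\iota b)$ is a solution, and $\iota g$ lies in the fraction field $\KK'$ of $\KK[[t_1,t_2]]$.

We have $\iota u_i=\iota_0u_i$, while $\iota_0v_j$ is the constant series $v_j$. Therefore the $\iota u_i$ are algebraic over $\KK'(v_1,\dots,v_l)$, and so is $\iota y$. Each $\KK'(v_1,\dots,v_j)$ is a differential field, of transcendence degree at most one over its predecessor. Applying Lemma \ref{curve} $l$ times shows that $\iota y$ is algebraic over $\KK'$.

If $y\notin\KK$, there is a $\KK$-linear derivation $\delta$ of $\EE$ with $\delta y=1$. Acting on coefficients, it annihilates $\KK'$ and hence $\iota y$. The constant term gives $\delta y=0$, a contradiction.
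\end{proof}

\begin{crl}\label{uniform}
There is an integer $N_0$ such that in any differential field at most $N_0$ solutions have the same $g$.
\end{crl}
\begin{proof}
Solutions in differential fields are the models of a first-order theory. By Theorem \ref{algthm}, every model satisfies a sentence of the form ``$P\neq0$ and $P(a)=0$''. Here $P$ is a polynomial whose coefficients are differential polynomials in $g$ over $\Z$. By the compactness theorem, there is a finite list of such $P$ which covers all models. Let $N_0$ be the sum of their degrees. The claim follows because $g$ and $a$ determine $h$ and $b$.
\end{proof}

\section{The metric induced from $S^4$}\label{sphere}
We now prescribe $h$ instead of $h+a$.

\begin{prop}\label{five}
Among the minimal surfaces $X\to S^4$ inducing a given metric, at most five unordered pairs $\{a,b\}$ occur.
\end{prop}
\begin{proof}
By analyticity we may work on an arbitrarily small disc. The sum $s=a+b=h+L\log h$ is determined by the metric. If $s\equiv0$ there is nothing to prove, so let $h,s>0$. Define $\ell$ and $r$ by
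\[\ell=L\log s=h+(r-2)s .\]
The pair $\{a,b\}$ is determined by $x=4ab/s^2$. The last two equations of \eqref{toda} give
\begin{equation}\label{FG}
x_zx_\zb=F=4sx(1-x)(r-x),\qquad x_{z\zb}=G=2s\bigl(2r-(3r+1)x+2x^2\bigr).
\end{equation}
They also show that $x\equiv0$ forces $r\equiv0$, and that $x\equiv1$ forces $r\equiv1$. So $F\equiv0$ only if $x\equiv r$ is constant.

Assume $F\not\equiv0$. Differentiating the first equation in \eqref{FG} gives
\begin{equation}\label{xzz}
\frac{x_{zz}}{x_z}=\frac{s_z}s+\frac{r_z}{r-x}+Zx_z,\qquad Z=\frac{F_x-G}F=-\frac1{2(1-x)}-\frac3{2(r-x)} .
\end{equation}
The identity $(x_{zz}/x_z)_\zb=(Gx_\zb/F)_z$ becomes
\begin{equation}\label{linear}
r_\zb x_z+r_zx_\zb=P(x),
\end{equation}
where
\[
P(x)=\tfrac23\Bigl(|r_z|^2-(r-x)r_{z\zb}-(r-x)^2\ell-2s(r-x)\bigl(r^2-5r+(5r-1)x\bigr)\Bigr).
\]
The coefficient of $x^2$ in $P$ is $P_2=6rs-\frac23h$.

\smallskip\noindent\emph{Constant $r$.}
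In this case $P(x)=0$, and this also holds for $x\equiv r$. So there are at most two solutions unless $P$ vanishes identically. If it does, then $P_x(r)=8sr(r-1)=0$ and $h=9rs$. Hence $r=1$, $h=9s$ and $L\log h=\ell=8s$. This contradicts $L\log h=s-h=-8s$.

\smallskip\noindent\emph{Non-constant $r$.}
Shrink the disc so that $r_z$ and $\rho=r-1$ have no zeros. Differentiate \eqref{linear} with respect to $z$. Then eliminate $x_{zz}$, $x_\zb$ and $x_z^2$ using \eqref{xzz}, \eqref{linear} and $r_\zb x_z^2=Px_z-r_zF$. The result is $\mathcal Ax_z+\mathcal B=0$, with
\begin{align*}
\mathcal A&=r_{z\zb}-r_\zb\Bigl(\log\frac{r_z}s\Bigr)_z+\frac{|r_z|^2}{r-x}+ZP-P_x,\\
\mathcal B&=r_z\bigl(4s(1-x)(r+x)-\partial(P/r_z)\bigr).
\end{align*}
As before, $\partial$ differentiates the coefficients only. As a function of $x$, $\mathcal A$ has no pole at $r$ or at $\infty$. So $\hat{\mathcal A}=(1-x)\mathcal A$ is a polynomial of degree at most one. Since $x$ is real and $|x_z|^2=F$, we obtain
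\[(1-x)|\mathcal B|^2=4sx(r-x)|\hat{\mathcal A}|^2 .\]
Both sides are polynomials of degree at most five in the real variable $x$. Unless they vanish, the left side has odd degree and the right side has even degree. Distinct analytic solutions take distinct values at a generic point. Hence there are at most five solutions, unless all coefficients of $\hat{\mathcal A}$ and $\mathcal B$ vanish identically.

\smallskip\noindent\emph{The degenerate case.}
Suppose they do. The residue of $\mathcal A$ at $x=1$ gives $P(1)=0$, so
\[P=(1-x)\Bigl(P_2(r-x)-\frac{2|r_z|^2}{3\rho}\Bigr).\]
Put $\eta=h/s$ and $n=|r_z|^2/(s\rho^2)$, which are positive functions. The equations $P(1)=0$ and $\mathcal A=0$, and the coefficient of $x^2$ in $\mathcal B$, give respectively
\[
L\log\rho=-s(\eta+3r),\qquad r_\zb\Bigl(\log\frac{r_z}s\Bigr)_z=\frac{s\rho(5n-4\eta)}3,\qquad \Bigl(\frac{s(6r-\frac23\eta)}{r_z}\Bigr)_z=-4s .
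\]
These equations express $n_z$ and $\eta_z$ as real multiples of $\rho_z$. So $n$ and $\eta$ are locally functions of $\rho$. With a prime denoting $\rho\,\dd/\dd\rho$, they satisfy
\begin{equation}\label{ode}
n'=\tfrac23n-\tfrac73\eta-3r,\qquad \eta'=\tfrac53\eta-15+\bigl(12r-\tfrac43\eta\bigr)\frac\eta n .
\end{equation}
The Gauss equation $L\log h=s-h$ becomes
\begin{equation}\label{gauss}
n(\log\eta)''-(\eta+3r)(\log\eta)'=3-r-2\eta .
\end{equation}
By \eqref{ode} this simplifies to
\begin{equation}\label{cubic}
25n(\eta-9)+225r\eta-\eta^3=0 .
\end{equation}
As $r$ is not constant, $\eta\not\equiv9$. Differentiate \eqref{cubic} using \eqref{ode}, and then eliminate $n$ using \eqref{cubic}. The result is a rational function of $\eta$ and $r$ which vanishes along the solution. It is asymptotic to $-\frac83\eta^3$ as $\eta\to\infty$, so it is not the zero function. Hence $\eta$ and $n$ are algebraic functions of $\rho$, and we expand them in Puiseux series at $\rho=0$.

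If $\eta$ has a pole then $n\sim\eta^2/25$. So if either function has a pole, then $n$ has one and $\eta=o(n)$. Then \eqref{ode} gives $n'\sim\frac23n$, which is impossible for a negative leading exponent. Thus both functions have finite values $n_0,\eta_0$ at $\rho=0$.

Let $e\ge0$ be the leading exponent of $\eta$. By \eqref{gauss}, $(\eta_0+3)e=2\eta_0-2$. If $\eta_0=0$ this makes $e$ negative, so $e=0$ and $\eta_0=1$. The first equation in \eqref{ode} now gives $n_0=8$. But $(n,\eta,r)=(8,1,1)$ does not satisfy \eqref{cubic}. Hence the degenerate case does not occur.
\end{proof}

\section{A Bonnet-type theorem for the induced metric}\label{bonnet}
Let $\dd s^2$ be a conformal metric on $X$, possibly with isolated zeros. Denote by $\mathcal M(X,\dd s^2)$ the set of congruence classes of $J$-holomorphic curves $\varphi\colon X\to\cp$ with $\varphi^*g_{NK}=\dd s^2$.

\begin{thm}\label{main}
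There is an integer $N$ such that the following holds for every connected Riemann surface $X$ and every $\dd s^2$.
\begin{enumerate}
\item The curves in $\mathcal M(X,\dd s^2)$ have at most $N$ different Toda data. In particular they have at most $N$ different pairs of angle functions.
\item If $X$ is simply-connected, $\mathcal M(X,\dd s^2)$ is the union of at most $N$ associated families. Each of them is a point or a circle.
\item If $X$ is compact, $\mathcal M(X,\dd s^2)$ has at most $\frac{2N}\pi\area(X,\dd s^2)$ elements.
\end{enumerate}
\end{thm}
\begin{proof}
The Toda data are determined by their restriction to a coordinate disc. Apply Corollary \ref{uniform} to the fraction field of the ring of complex-valued real analytic functions on this disc. It leaves at most $N_0$ data with $a,h\not\equiv0$. The cases $a\equiv0$ and $h\equiv0$ contribute at most one each. This proves the first statement with $N=N_0+2$.

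The second statement follows from Lemma \ref{associated} and the existence of the associated family. The family is a point if $Q=0$ and a circle otherwise.

For the third, note that by \eqref{metric} the projection of a curve to $S^4$ has area at most $2\area(X,\dd s^2)$. By Proposition \ref{count}, any Toda data with $h\not\equiv0$ belong to at most $\frac2\pi\area(X,\dd s^2)$ classes. Data with $h\equiv0$ belong to one class, and in that case $X$ covers a twistor fibre, which has area $\pi$.
\end{proof}

\begin{thm}\label{mainS4}
The metric of a connected minimal surface $X\to S^4$ leaves at most five possibilities for its normal curvature up to sign. If $X$ is compact, at most $\frac5\pi\area(X,\dd s^2)$ pairwise non-congruent minimal surfaces $X\to S^4$ induce a given metric $\dd s^2$.
\end{thm}
\begin{proof}
The first statement is Proposition \ref{five}. Surfaces with the same metric and the same pair $\{a,b\}$ have the same Toda data, after a reflection if necessary. So the second statement follows from Proposition \ref{count}.
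\end{proof}

\begin{rmk}
Neither bound for compact $X$ can be replaced by a constant, even in genus one. Parametrise the Clifford torus by $f\colon\C/\Z[i]\to S^3\subset S^4$. Its Toda data are constant and $Q\neq0$. There are $4(2m+1)$ Gaussian integers $\gamma$ with $|\gamma|=5^m$. The maps $z\mapsto f(\gamma z)$ all have the same Toda data, and their quartic differentials $\gamma^4Q$ take $2m+1$ values. This gives $2m+1$ isometric and pairwise non-congruent immersions, both in $S^4$ and in $\cp$.
\end{rmk}

\subsection{Curves of constant curvature}
Aslan showed that a transverse curve defined on $\C$ or on a torus, with flat horizontal metric $h|\dd z|^2$, parametrises a Clifford torus \cite[Theorem 5.5]{aslan}. For the nearly Kähler metric, Theorem \ref{main} gives a local classification for every value of the curvature. It is the analogue of Sekigawa's theorem for $S^6$ \cite{sekigawa}.

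\begin{crl}
Suppose that the metric induced by a $J$-holomorphic curve in $\cp$ has constant curvature $K$. Then the image of the curve is congruent to an open part of one of the following.
\[
\begin{array}{c|c|l}
K&(\alpha_-^2,\alpha_+^2)&\\ \hline
4&\text{--}&\text{a twistor fibre}\\
2&(0,0)&\text{the lift of a totally geodesic }S^2\\
2/3&(0,2/3)&\text{the horizontal lift of the Veronese surface}\\
2/5&(2/3,0)&\text{the lift of the mirror image of that Veronese surface}\\
0&(1/2,1/2)&\text{the lift of the Clifford torus}
\end{array}
\]
\end{crl}
\begin{proof}
Restrict $\varphi$ to a small unbranched disc and compose it with the local isometries close to the identity. The resulting functions $a/g$ form a connected family, which is finite by Theorem \ref{main}. So $a/g$ is invariant under these isometries and hence constant.

If $h\equiv0$ the curve lies in a fibre. Otherwise $\alpha_-$ is constant, and so is $\alpha_+$ by the first equation of \eqref{toda}. The other two equations give
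\[\alpha_-^2(3\alpha_-^2+\alpha_+^2-2)=0,\qquad \alpha_+^2(\alpha_-^2+3\alpha_+^2-2)=0 .\]
The solutions are the four listed pairs, and $K=2(1-\alpha_-^2-\alpha_+^2)/(1+\alpha_-^2)$. The listed surfaces realise these data. For the first three pairs $Q=0$. For the last, a rotation of the flat coordinate adjusts the phase of $Q$. Lemma \ref{associated} and analyticity complete the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{aslan} B. Aslan, \emph{Transverse $J$-holomorphic curves in nearly Kähler $\cp$}, arXiv:2101.03845.
\bibitem{calabi} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953), 1--23.
\bibitem{cly} S.-Y. Cheng, P. Li and S.-T. Yau, \emph{Heat equations on minimal submanifolds and their applications}, Amer. J. Math. 106 (1984), 1033--1065.
\bibitem{dv} M. Dajczer and Th. Vlachos, \emph{Isometric deformations of isotropic surfaces}, arXiv:1507.01907.
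\bibitem{es} J. Eells and S. Salamon, \emph{Twistorial construction of harmonic maps of surfaces into four-manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 12 (1985), 589--640.
\bibitem{et} J.-H. Eschenburg and R. Tribuzy, \emph{Constant mean curvature surfaces in 4-space forms}, Rend. Sem. Mat. Univ. Padova 79 (1988), 185--202.
\bibitem{kenmotsu} K. Kenmotsu, \emph{Minimal surfaces with constant curvature in 4-dimensional space forms}, Proc. Amer. Math. Soc. 89 (1983), 133--138.
\bibitem{li} P. Li, \emph{On the Sobolev constant and the $p$-spectrum of a compact Riemannian manifold}, Ann. Sci. École Norm. Sup. 13 (1980), 451--468.
\bibitem{ram} J. Ramanathan, \emph{Rigidity of minimal surfaces in $S^3$}, Manuscripta Math. 60 (1988), 417--422.
\bibitem{sakaki} M. Sakaki, \emph{Minimal surfaces with the Ricci condition in 4-dimensional space forms}, Proc. Amer. Math. Soc. 121 (1994), 573--577.
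\bibitem{sekigawa} K. Sekigawa, \emph{Almost complex submanifolds of a 6-dimensional sphere}, Kodai Math. J. 6 (1983), 174--185.
\bibitem{tsouri} A.-S. Tsouri, \emph{Isometric deformations of pseudoholomorphic curves in the nearly Kähler sphere $\mathbb S^6$}, arXiv:2208.01686.
\bibitem{vlachos} Th. Vlachos, \emph{Isometric deformations of minimal surfaces in $S^4$}, arXiv:1202.6503.
\bibitem{xu} F. Xu, \emph{Pseudoholomorphic curves in nearly Kähler $\mathbf{CP}^3$}, arXiv:math/0605736.
\end{thebibliography}
\end{document}
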